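# A sharp localization criterion for random quasi-one-dimensional Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Dirac operators on $N$ lines with an arbitrary bounded i.i.d. potential, we prove that exponential dynamical localization holds near an energy if and only if the $N$-th Lyapunov exponent is positive there. No irreducibility, contraction or regularity is assumed. The main tool is a locally uniform large deviation theorem for all holomorphic one-parameter families of bounded i.i.d. invertible matrices. We also treat unequal numbers of left and right movers, and determine the spectral type of the Pauli models of Boumaza and Zalczer for all values of the parameters.

## 1. Results

### 1.1 Setting

Let $p\ge q\ge1$, $d=p+q$, $\Sigma=\operatorname{diag}(I_p,-I_q)$ and $\ell>0$. On $L^2(\mathbb R,\mathbb C^d)$ consider
$$H=H_\omega=-i\Sigma\frac{d}{dx}+\sum_{n\in\mathbb Z}v_n(x-n\ell).\tag{1}$$
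The $v_n$ are i.i.d. Hermitian-matrix-valued functions, supported in $[0,\ell)$ and bounded by a deterministic constant. Nothing else is assumed about their law. For $p=q=N$ these are exactly the operators $J\frac d{dx}+V_\omega$ of Boumaza and Zalczer [BZ], where $J=\left(\begin{smallmatrix}0&-I_N\\ I_N&0\end{smallmatrix}\right)$, written in an eigenbasis of $iJ$.

Let $\Phi(x,y;z)$ be the transfer matrix from $y$ to $x$ for $H\psi=z\psi$. Let $\gamma_1(z)\ge\dots\ge\gamma_d(z)$ be its Lyapunov exponents per unit length. The Furstenberg group $\Gamma(z)$ is the closed group generated by the support of $\Phi(\ell,0;z)$. For real energies $\Phi\in U(p,q)$, so the exponents are $\pm\gamma_1,\dots,\pm\gamma_q$ and $p-q$ zeros. Put
$$\mathcal L=\{E\in\mathbb R:\gamma_q(E)>0\}.$$

Let $\Pi$ be the identity if $p=q$, and the projection onto the singular subspace of $H$ if $p>q$. Let $\chi_x$ be the indicator of $[x\ell,(x+1)\ell)$. *Exponential dynamical localization* on $I$ means that for some $C,c>0$,
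$$\mathbb E\sup_{|f|\le1}\|\chi_xf(H)1_I(H)\Pi\chi_y\|\le Ce^{-c|x-y|}\qquad(x,y\in\mathbb Z),\tag{EDL}$$
the supremum being over Borel functions. For $p=q$, taking $f(E)=e^{-itE}$ gives the moment bounds called dynamical localization in [BZ].

### 1.2 Previous results

**Localization.** Theorems 1.9 and 1.10 of [BZ] give dynamical localization for $p=q=N$ when, at every energy of an interval, $\Gamma(E)$ is contracting and strongly irreducible in all the relevant exterior powers. These hypotheses imply $\gamma_N>0$. The case $N=1$ is in [Za].

For Schrödinger operators, the results of Klein–Lacroix–Speis [KLS], Boumaza [Bo] and Macera–Sodin [MS] also rest on irreducibility. At reducible energies localization is known for special models, such as chiral strips with regular distributions [Sh]. Chapman and Stolz [CS] ask whether Hölder continuity of the exponents persists near such an energy.

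**Conducting channels.** Absolutely continuous spectrum is known to be present in models with conducting channels [SS, LSS]. For a time-reversal invariant model, Sadel and Schulz-Baldes [SS] also exclude singular spectrum, using absolutely continuous randomness.

**Random matrices.** Lyapunov exponents depend continuously on a compactly supported law [AEV]. If the top exponent is simple, it is pointwise Hölder continuous [Ba], and large deviation bounds hold for the fixed law [BM2]. Locally uniform Hölder estimates are known under forms of irreducibility [LP, BM1]. Without irreducibility, a weaker uniform modulus is known in dimension two [DK].

### 1.3 New results

**Theorem 1.** *For every operator (1), the set $\mathcal L$ is open and the following hold.*

*(a) (EDL) holds on every compact $I\subset\mathcal L$.*

*(b) Almost surely, $H$ has no singular continuous spectrum in $\mathcal L$, its absolutely continuous part has multiplicity $p-q$ a.e. in $\mathcal L$, and every eigenfunction $\psi$ with eigenvalue $E\in\mathcal L$ satisfies*
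$$\limsup_{|x|\to\infty}|x|^{-1}\log|\psi(x)|\le-\gamma_q(E).$$

*(c) Conversely, if $p=q$ and (EDL) holds on a neighbourhood of $E_0$, then $E_0\in\mathcal L$.*

This contains both criteria of [BZ], strengthens their conclusion, and replaces their hypotheses by a necessary and sufficient one.

For example, take $J\frac d{dx}+m_\omega\sigma_1$ with $N=1$ and a mass equal to $\pm1$ on each cell. The energy $0$ lies in the spectrum, the group $\Gamma(0)$ is diagonal, and $\gamma_1(0)=|\mathbb Em|$. So (EDL) holds near $0$ exactly when $\mathbb Em\ne0$.

**Theorem 2.** *Let $p>q$. Suppose that for one $z\in\mathbb C$ the image of $\Gamma(z)$ in $PGL_d(\mathbb C)$ is Zariski dense. Then almost surely the spectrum of $H$ is $\mathbb R$ and is purely absolutely continuous, of multiplicity $p-q$.*

The Pauli models of [BZ] are
$$D_\omega=J\frac d{dx}+\sigma_a\otimes V+\beta\,\sigma_b\otimes\sum_n1_{[n\ell,(n+1)\ell)}\operatorname{diag}(\omega^{(n)}).$$
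Here $a,b\in\{0,1,3\}$, $\sigma_0=I_2$, $\beta\in\mathbb R\setminus\{0\}$, and $V$ is a real symmetric $N\times N$ matrix. The $\omega^{(n)}\in\mathbb R^N$ are bounded and i.i.d., with support containing $\{0,1\}^N$.

The *graph of $V$* has an edge $\{j,k\}$ whenever $V_{jk}\ne0$. Loops are allowed, and a graph with a loop is not bipartite. Since $D_\omega$ is a direct sum over connected components, we may assume the graph is connected.

**Theorem 3.** *Let $\ell>0$ be arbitrary, and let the graph of $V$ be connected.*

*(a) If $a=b=0$, then $D_\omega$ is unitarily equivalent to $J\frac d{dx}$.*

*(b) If $a\ne0=b$ and the graph is bipartite with colour classes of sizes $p>q\ge 0$, then almost surely the spectrum is $\mathbb R$ and is purely absolutely continuous, of multiplicity $2(p-q)$.*

*(c) In all other cases, almost surely the whole spectrum is pure point with exponentially decaying eigenfunctions. Moreover (EDL) holds on every compact set avoiding a fixed discrete set.*

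Theorem 1.11 of [BZ] requires generic $V$, small $\ell$ and a bounded energy window. Its part (iii) also asserts absolutely continuous spectrum when $a\ne0=b$ and $N$ is odd, for almost every $V$. Theorem 3 corrects this. The assertion holds for the path graph, which is the case proved there, but almost every $V$ gives localization.

Our main tool concerns random matrices alone. A *family* is a random matrix $A(z)\in GL_k(\mathbb C)$, holomorphic on a deterministic disc around $0$, with $A$ and $A^{-1}$ bounded by a deterministic constant. Write $A^{(n)}(z)$ for the product of $n$ independent copies and $\lambda_1(z)\ge\dots\ge\lambda_k(z)$ for the exponents.

**Theorem 4.** *Let $A$ be any family, $\lambda=\lambda_1(0)$ and $\varepsilon>0$. There are a disc $U$ around $0$ and $C,c>0$ such that for all $n$,*
$$\mathbb P\Big(\sup_{z\in U}\|A^{(n)}(z)\|>e^{(\lambda+\varepsilon)n}\Big)\le Ce^{-cn},\tag{2}$$
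$$\sup_{z\in U}\ \mathbb P\big(\|A^{(n)}(z)\|<e^{(\lambda-\varepsilon)n}\big)\le Ce^{-cn}.\tag{3}$$
*If $\lambda_1(0)>\lambda_2(0)$, then $\lambda_1$ is Hölder continuous on a neighbourhood of $0$.*

Applying this to exterior powers shows that all exponents are continuous. It also shows that $\gamma_1+\dots+\gamma_q$ is locally Hölder continuous on $\mathcal L$, including at reducible energies.

## 2. Proof of Theorem 4

We use the following facts about bounded i.i.d. matrices with bounded inverses [FK, He].

- For each fixed $u\ne0$, $\frac1n\log|A^{(n)}u|$ converges a.s. to a constant, which is one of the exponents.
- The vectors for which this constant is below $\lambda_1$ form, together with $0$, a proper a.s. invariant subspace. It is called the *equator*.
- The exponents of a block triangular product are those of its diagonal blocks. Consequently, the quotient by the equator has top exponent $\lambda_1$ and trivial equator.

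The equator is the obstacle to uniform estimates. We remove it by a conjugation that is singular at $z=0$. The idea is modelled on the lattice changes of Langton [La] and Ribet [Ri]. Rescalings near an equator also appear in [DK, Ba].

**Lemma 5.** *For every family $A$ there are a family $B$ and a deterministic holomorphic rectangular matrix $R(z)$ such that:*

1. *$RA=BR$ a.s., $R(0)\ne0$, and $R(z)$ is surjective for small $z\neq0$;*
2. *$B(0)$ has trivial equator and top exponent $\lambda$, and its exponents, with multiplicity, are among those of $A(0)$.*

*Proof.* The condition $R(0)\neq0$ can be arranged at the end by dividing $R$ by a power of $z$. We induct on the dimension of the equator $S$ of $A(0)$. If $S=0$, take $B=A$. Otherwise write $\mathbb C^k=S\oplus S'$ and
$$A=\begin{pmatrix}\alpha&\beta\\ \kappa&\delta\end{pmatrix},\qquad\kappa(0)=0.$$
Under $\alpha(0)$ all vectors grow at rate less than $\lambda$. Under $\delta(0)$ all nonzero vectors grow at rate $\lambda$.

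Let $\mathcal H$ be the Hilbert space of square integrable random elements of $\operatorname{Hom}(S,S')$. Define
$$L:\operatorname{Hom}(S,S')\to\mathcal H,\qquad LX=\delta(0)X-X\alpha(0).$$
If $LX=0$, the vectors of $XS$ grow at rate less than $\lambda$ under $\delta(0)$, so $X=0$. Thus $L$ is injective. Let $\pi$ be the orthogonal projection onto its finite-dimensional range.

The lower left block of $\left(\begin{smallmatrix}1&0\\-X&1\end{smallmatrix}\right)A(z)\left(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\right)$ is
$$F(z,X)=\kappa+\delta X-X\alpha-X\beta X.$$
The map $\pi F$ is holomorphic, vanishes at $(0,0)$, and has $X$-derivative $L$ there. The implicit function theorem gives a deterministic holomorphic $X(z)$ with $X(0)=0$ and $\pi F(z,X(z))=0$. This conjugation does not change $A(0)$. We may therefore assume that $\pi\kappa(z)=0$ for all small $z$.

If $\kappa\equiv0$ a.s., take $B=\delta$ and $R=(0\ \ 1)$.

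Otherwise $\kappa=z^r\tilde\kappa$ a.s., with $r\ge1$ and $\tilde\kappa(0)\ne0$ in $\mathcal H$. Since $\pi\tilde\kappa(0)=0$, we have $\tilde\kappa(0)\notin\operatorname{ran}L$. Put
$$\tilde A=\begin{pmatrix}z^r&0\\0&1\end{pmatrix}A\begin{pmatrix}z^{-r}&0\\0&1\end{pmatrix}=\begin{pmatrix}\alpha&z^r\beta\\ \tilde\kappa&\delta\end{pmatrix}.$$
This is a family, because $\tilde\kappa$ is bounded by the maximum principle and $\det\tilde A=\det A$. The matrix $\tilde A(0)$ is lower triangular with the same diagonal blocks as $A(0)$, so it has the same exponents.

Let $\tilde S$ be the equator of $\tilde A(0)$. The space $S'$ is now invariant with action $\delta(0)$, so $\tilde S\cap S'=0$. If $\dim\tilde S=\dim S$, then $\tilde S$ is the graph of some $X:S\to S'$. Its invariance gives $\tilde\kappa(0)=-LX$, which is impossible.

Hence $\dim\tilde S<\dim S$. Apply the induction hypothesis to $\tilde A$ and compose the intertwining maps. ∎

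*Proof of (2).* Choose $m$, and then $U$, so that $\mathbb E\sup_U\log\|A^{(m)}\|<m(\lambda+\varepsilon/2)$. Submultiplicativity and Hoeffding's inequality for blocks of length $m$ give (2).

*Proof of (3).* Take $B,R$ from Lemma 5. On projective space put $\varphi_z(u)=\mathbb E\log(|B(z)u|/|u|)$.

We claim that $\frac1n\mathbb E\log|B^{(n)}(0)u|\to\lambda$ uniformly over unit vectors $u$. Suppose that along a subsequence, with unit vectors $u_n$, the limit is $\lambda'$. Average the laws of the directions of $B^{(j)}(0)u_n$ over $0\le j<n$. A limit point $\eta$ of these averages is stationary. Hence for every $n$,
$$\lambda'=\int\varphi_0\,d\eta=\int\tfrac1n\mathbb E\log|B^{(n)}(0)u|\,d\eta(u).$$
Since the equator is trivial, the right side tends to $\lambda$ by dominated convergence. This proves the claim.

So there are $m$ and $U$ with $\mathbb E\log|B^{(m)}(z)u|\ge m(\lambda-\varepsilon/4)$ for all $z\in U$ and all unit $u$. Azuma's inequality gives, uniformly in $z\in U$ and $u\neq0$,
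$$\mathbb P\big(|B^{(n)}(z)u|<e^{(\lambda-\varepsilon/2)n}|u|\big)\le Ce^{-cn}.\tag{4}$$
Choose $w$ with $R(0)w\ne0$, and shrink $U$ so that $|R(z)w|$ is bounded below. Since $RA^{(n)}w=B^{(n)}Rw$ and $R$ is bounded, (4) implies (3).

In particular $|\lambda_1(z)-\lambda|\le\varepsilon$ on $U$. Passing to exterior powers, all exponents are continuous.

*Hölder continuity.* We follow Le Page's contraction argument [LP] for $B$. Let $\operatorname{dist}(u,v)=|u\wedge v|/(|u||v|)$. Assume $\lambda_2(0)<\lambda$ and take $\varepsilon$ small. Then (4), together with (2) for $\wedge^2B$, gives
$$\mathbb E\operatorname{dist}(B^{(n)}(z)u,B^{(n)}(z)v)\le Ce^{-cn}$$
uniformly in $u,v$ and small $z$. (This is trivial if $B$ is scalar.) The functions $\varphi_z$ are uniformly Lipschitz. So $a_n(z,u)=\mathbb E\varphi_z(B^{(n)}(z)u)$ has oscillation at most $Ce^{-cn}$ in $u$.

For $j\ge n$, the number $a_j(z,u)$ is an average of values of $a_n(z,\cdot)$. The Cesàro means of $a_j(z,u)$ converge to an exponent of $B(z)$, which is at least $\lambda-\varepsilon$ by (4). By Lemma 5 it is an exponent of $A(z)$. By continuity and the gap, it equals $\lambda_1(z)$. Thus $|a_n(z,u)-\lambda_1(z)|\le Ce^{-cn}$.

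On a smaller disc, $a_n$ is Lipschitz in $z$ with constant $Ce^{Cn}$. Therefore
$$|\lambda_1(z)-\lambda_1(z')|\le Ce^{-cn}+Ce^{Cn}|z-z'|.$$
Optimizing in $n$ completes the proof. ∎

## 3. Deterministic preliminaries

In Sections 3–5 we rescale so that $\ell=1$. Solutions of $H\psi_j=z_j\psi_j$ satisfy
$$(\psi_1^*\Sigma\psi_2)'=i(z_2-\bar z_1)\psi_1^*\psi_2.\tag{5}$$
In particular, the current $\psi^*\Sigma\psi$ is constant at real energy. If $p>q$, call a vector or a solution *admissible* when its current is zero. If $p=q$, call every vector and solution admissible. Eigenfunctions are always admissible.

### 3.1 Spectral representation

We use standard Weyl–Titchmarsh theory [We]. There is a nonnegative $d\times d$ matrix measure $\rho$ such that $\phi\mapsto\int\Phi(x,0;E)^*\phi(x)\,dx$ identifies $H$ with multiplication by $E$ on $L^2(\rho)$.

Let $G$ be the Green function and put $G_\pm=G(0\pm,0;z)$. Then $G_\pm=M(z)\pm i\Sigma/2$, where $M$ is a Herglotz function with
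$$\operatorname{Im}M(z)=\int\operatorname{Im}(E-z)^{-1}\,d\rho(E).$$
Write $\mu=\operatorname{tr}\rho$ and $d\rho=W\,d\mu$, and let $\mu_s$ be the singular part of $\mu$. The spectral multiplicity is $\operatorname{rank}W$.

**Lemma 6.** *The absolutely continuous multiplicity is at least $p-q$ a.e. For $\mu_s$-a.e. $E$, we have $W(E)\Sigma W(E)=0$.*

*Proof.* For $\operatorname{Im}z>0$, integrating (5) over the two half-lines gives $\pm G_\pm^*\Sigma G_\pm\ge0$. By direct computation,
$$G_\pm^*\Sigma G_\pm=M^*\Sigma M+\Sigma/4\pm\operatorname{Im}M.\tag{6}$$
These relations persist at each $E$ where $M(E+i0)$ exists and is finite.

At such an $E$, the form $\Sigma$ is nonpositive on $\operatorname{ran}G_-$, so $\operatorname{rank}G_-\le q$. Since $G_+-G_-$ is invertible, $\operatorname{rank}G_+\ge p$. Hence $\operatorname{ran}G_+$ meets $\mathbb C^p\oplus0$ in dimension at least $p-q$. It follows that $2\operatorname{Im}M\ge G_+^*\Sigma G_+$ has rank at least $p-q$.

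Next, (6) gives $\|M^*\Sigma M\|\le\|M\|+1/4$. For $\mu_s$-a.e. $E$, we have $|\operatorname{tr}M(E+i\eta)|\to\infty$ as $\eta\downarrow0$. By Poltoratski's theorem (see [JL]), also $M/\operatorname{tr}M\to W(E)$ for $\mu_s$-a.e. $E$. Divide the inequality by $|\operatorname{tr}M|^2$ and take the limit. ∎

Put $\Psi_E(x)=\Phi(x,0;E)W(E)^{1/2}$ and $w_E(x)=\|\Psi_E(x)\|_{HS}$, so that $w_E(0)=1$. Let $\mu'=\mu$ if $p=q$ and $\mu'=\mu_s$ if $p>q$. By Lemma 6, the columns of $\Psi_E$ are admissible for $\mu'$-a.e. $E$.

Let $I$ be compact. By the Sobolev inequality, evaluation at $x$ is bounded on $\operatorname{ran}1_I(H)$, uniformly in $x$ and $\omega$. Computing its Hilbert–Schmidt norm gives
$$\int_Iw_E(x)^2\,d\mu(E)\le C_I.\tag{7}$$
Summing against $(1+x^2)^{-1}$ over $x\in\mathbb Z$ shows that $w_E(x)=O(1+|x|)$ for $\mu$-a.e. $E$.

The kernel of $f(H)1_I(H)\Pi$ is $\int_If(E)\Psi_E(x)\Psi_E(y)^*d\mu'(E)$. So by Gronwall's inequality,
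$$\sup_{|f|\le1}\|\chi_xf(H)1_I(H)\Pi\chi_y\|\le C\int_Iw_E(x)w_E(y)\,d\mu'(E).\tag{8}$$

### 3.2 A lemma on $U(p,q)$

Let $s_j$ denote the $j$-th singular value. Suppose $g\in U(p,q)$ and $s=s_q(g)>1$. Let $F_+(g)$, $F_0(g)$, $F_-(g)$ be the spectral subspaces of $g^*g$ for eigenvalues $>1$, $=1$, $<1$.

Since $\Sigma g^*g\Sigma=(g^*g)^{-1}$, the matrix $\Sigma$ exchanges $F_+$ and $F_-$ and preserves $F_0$. Thus $F_\pm$ are isotropic and have dimension exactly $q$. Since $\operatorname{tr}\Sigma=\dim F_0$, we have $\Sigma=1$ on $F_0$.

An admissible $u=u_++u_0+u_-$ therefore satisfies $|u_0|^2\le2|u_+||u|$. Also $|u_+|\le|gu|/s$. Hence, in Euclidean distance,
$$\operatorname{dist}(u,F_-(g))\le|gu|/s+(2|gu||u|/s)^{1/2}.\tag{9}$$

**Lemma 7.** *Let $A,B\in U(p,q)$ and $4e^{-t}\le\theta\le1$. Suppose that $s_q(A),s_q(B)\ge e^t$ and*
$$\|\wedge^q(BA)\|\ge\theta\,\|\wedge^qB\|\,\|\wedge^qA\|.$$
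*Then every admissible $u$ satisfies $|u|\le100\,\theta^{-2}e^{-t}\max(|A^{-1}u|,|Bu|)$.*

*Proof.* Normalize the maximum to be $1$. Let $F=F_-(A^{-1})$, the span of the top $q$ left singular vectors of $A$. Let $\pi$ be the orthogonal projection onto $F_+(B)$.

After division by their norms, $\wedge^qA$ and $\wedge^qB$ are within $e^{-t}$ of their leading rank-one parts. The product of these parts has norm $|\det(\pi|_F)|$. So $|\det(\pi|_F)|\ge\theta-2e^{-t}\ge\theta/2$. As $\pi$ is a contraction, $|\pi v|\ge\theta|v|/2$ for all $v\in F$.

Let $v$ be the orthogonal projection of $u$ onto $F$, and let $r=|u-v|$. We have $|\pi u|\le e^{-t}$, and (9) gives $r\le e^{-t}+(2e^{-t}|u|)^{1/2}$. Thus
$$|u|\le r+\frac2\theta(e^{-t}+r)\le\frac5\theta\Big(e^{-t}+(e^{-t}|u|)^{1/2}\Big).$$
This implies $e^t|u|\le100\,\theta^{-2}$. ∎

## 4. Proof of Theorem 1

The one-cell transfer matrix and its exterior powers are families around every $z\in\mathbb C$. So the $\gamma_j$ are continuous on $\mathbb C$, and $\mathcal L$ is open.

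Fix $E_0\in\mathcal L$. Put $\gamma=\gamma_q(E_0)$ and take $0<\tau<\gamma/2$. Call $x\in\mathbb Z$ *$(n,E)$-regular* if every admissible solution at energy $E$ satisfies
$$|\psi(x)|\le e^{-(\gamma-\tau)n}\max_\pm|\psi(x\pm n)|.$$

**Proposition 8.** *There are a compact interval $I$ centred at $E_0$ and $C,c>0$ with the following property. If $|x-y|\ge2n$, then with probability at least $1-Ce^{-cn}$, for every $E\in I$ at least one of $x,y$ is $(n,E)$-regular.*

*Proof.* We may assume $n$ is large. Let $\varepsilon=\tau/22$ and $\lambda=\gamma_1(E_0)+\dots+\gamma_q(E_0)$. Apply Theorem 4 at $E_0$ to the exterior powers of orders $q$ and $q-1$, obtaining a disc $U$ of radius $3r$. Set $I=[E_0-r,E_0+r]$ and
$$T_x(z)=\wedge^q\Phi(x+n,x-n;z).$$

Let $\mathcal G_x$ be the event that $\|T_x(E_0)\|\ge e^{2n(\lambda-\varepsilon)}$ and that, for all $z\in U$, both $g=\Phi(x,x-n;z)$ and $g=\Phi(x+n,x;z)$ satisfy
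$$\|\wedge^qg\|\le e^{(\lambda+\varepsilon)n},\qquad\|\wedge^{q-1}g\|\le e^{(\lambda-\gamma+\varepsilon)n}.$$
Define
$$h_x(z)=\operatorname{tr}\big(T_x(\bar z)^*T_x(z)\big)-e^{4n(\lambda-2\varepsilon)},\qquad\mathcal R_x=\{E\in I:h_x(E)\le0\}.$$
Theorem 4 gives
$$\mathbb P(\mathcal G_x^c)\le Ce^{-cn},\qquad\sup_{E\in I}\mathbb P(E\in\mathcal R_x)\le Ce^{-cn}.\tag{10}$$

Suppose $\mathcal G_x$ holds and $E\in I\setminus\mathcal R_x$. Then $\|T_x(E)\|\ge e^{(2\lambda-5\varepsilon)n}$. So both halves $g$ satisfy $\|\wedge^qg\|\ge e^{(\lambda-6\varepsilon)n}$, and hence $s_q(g)\ge e^{(\gamma-7\varepsilon)n}$. Lemma 7 with $\theta=e^{-7\varepsilon n}$ shows that $x$ is $(n,E)$-regular.

It remains to bound the probability that $\mathcal G_x\cap\mathcal G_y$ holds and $\mathcal R_x$ meets $\mathcal R_y$. We use the endpoint argument of [MS].

The function $h_x$ is holomorphic and bounded by $e^{Cn}$ on $U$. On $\mathcal G_x$ we have $h_x(E_0)\ge1$, so by Jensen's formula $h_x$ has at most $Cn$ zeros in $I$. Thus $\mathcal R_x$ is a union of at most $Cn$ closed intervals, possibly degenerate. The same holds for $\mathcal R_y$.

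If the two sets meet, an endpoint of one lies in the other. The pairs $(\mathcal G_x,\mathcal R_x)$ and $(\mathcal G_y,\mathcal R_y)$ depend on disjoint sets of cells. Conditioning on each pair in turn and using (10), the probability is at most $Cne^{-cn}$. ∎

**Proof of (a).** By compactness it suffices to treat the interval $I$ of Proposition 8. Take $n=\lfloor|x-y|/2\rfloor$. On the event of the proposition, for $\mu'$-a.e. $E\in I$,
$$w_E(x)w_E(y)\le e^{-(\gamma-\tau)n}\sum_\pm\big(w_E(x\pm n)w_E(y)+w_E(x)w_E(y\pm n)\big).$$
By Cauchy–Schwarz and (7), the right side of (8) is at most $Ce^{-(\gamma-\tau)n}$ on this event. It is always at most $C$. Taking expectations proves (EDL).

**Proof of (b).** By Proposition 8 and Borel–Cantelli, the following holds almost surely for all large $n$: for every $E\in I$ and every $y$ with $2n\le|y|\le2n^2$, one of $0,y$ is $(n,E)$-regular.

Let $\psi\ne0$ be a polynomially bounded admissible solution with $E\in I$. Since $\psi(0)\ne0$, the site $0$ is not $(n,E)$-regular for large $n$. So all the sites $y$ above are regular.

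For large $|x|$, take $n=\lceil|x|^{1/2}\rceil$. Starting from $x$, iterate the regularity inequality $\lfloor|x|/n\rfloor-2$ times. All sites visited lie in the permitted range, and we obtain
$$|\psi(x)|\le e^{-(\gamma-\tau)(|x|-3n)}\max_{|y|\le2|x|}|\psi(y)|.$$
For each $\tau=1/k$, cover $\{\gamma_q>2\tau\}$ by countably many such intervals, on each of which $\gamma_q$ varies by less than $\tau$. This proves the decay bound in (b) for all polynomially bounded admissible solutions with $E\in\mathcal L$. These include all eigenfunctions.

They also include the columns of $\Psi_E$, for $\mu'$-a.e. $E\in\mathcal L$. Hence $\mu'$-a.e. $E\in\mathcal L$ is an eigenvalue. There are only countably many eigenvalues, so $\mu'$ is pure point on $\mathcal L$.

Finally, fix $E\in\mathcal L$. By Oseledets' theorem, the polynomially bounded solutions a.s. form a space of dimension at most $p-q$. By Fubini and the bound $w_E(x)=O(1+|x|)$, the absolutely continuous multiplicity is at most $p-q$ a.e. in $\mathcal L$. Lemma 6 gives equality.

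**Proof of (c).** Let $p=q=N$, and assume (EDL) on $I=[E_0-2r,E_0+2r]$. Write
$$g_x(z)=\chi_x(H-z)^{-1}\chi_0=g_x^{\rm in}(z)+g_x^{\rm out}(z),$$
splitting according to the projections $1_I(H)$ and $1-1_I(H)$. By (EDL) and Borel–Cantelli, almost surely
$$\|g_x^{\rm in}(z)\|\le C_\omega e^{-c|x|/2}/|\operatorname{Im}z|.$$

The function $g_x^{\rm out}$ is holomorphic and bounded by $1/r$ on $|z-E_0|\le r$. Conjugation by $e^{ax}$ changes $H$ by $ia\Sigma$, which has norm $|a|$. So $\|g_x(z)\|\le Ce^{-r|x|/8}$ when $\operatorname{Im}z\ge r/4$. Hence $g_x^{\rm out}$ is exponentially small in $|x|$ on the disc $|z-E_0-ir/2|\le r/4$.

The two-constants theorem for the subharmonic function $\log\|g_x^{\rm out}\|$ extends this, at a smaller deterministic rate, to $|z-E_0|\le r/8$. Consequently there is a deterministic $c'>0$, *independent of* $\eta\in(0,r/8)$, such that
$$\|g_x(E_0+i\eta)\|\le C_{\omega,\eta}\,e^{-c'|x|}.$$

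At $z=E_0+i\eta$, the solutions that are square integrable at $+\infty$ form a space of dimension at least $\operatorname{rank}G_+\ge N$, as in the proof of Lemma 6. Cutting off such a solution inside $[0,1]$ shows that it equals $(H-z)^{-1}\phi$ on $[1,\infty)$, with $\phi$ supported in $[0,1]$. So it decays at rate at least $c'$.

By Oseledets' theorem, $\gamma_{N+1}(E_0+i\eta)\le-c'$. Letting $\eta\downarrow0$ and using continuity gives $\gamma_N(E_0)=-\gamma_{N+1}(E_0)\ge c'$. ∎

## 5. Proof of Theorem 2

Let $\mathbf G$ be $GL_d(\mathbb C)$ or $Sp_d(\mathbb C)$, and let $\mathfrak g$ be $\mathfrak{sl}_d$ or $\mathfrak{sp}_d$ respectively. Call a subgroup of $\mathbf G$ *full* if its image in the simple group $\operatorname{Ad}\mathbf G\subset GL(\mathfrak g)$ is Zariski dense.

**Lemma 9.** *Suppose $\Gamma(z)\subset\mathbf G$ for all $z$. If $\Gamma(z)$ is full for one $z$, it is full for all $z$ outside a closed discrete subset of $\mathbb C$.*

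*Proof.* By Jordan's theorem there is $k$ such that $k$-th powers commute in every finite subgroup of $GL(\mathfrak g)$. We claim that $\Gamma$ is full if and only if both of the following hold:

1. $\operatorname{Ad}\Gamma$ spans $\operatorname{End}\mathfrak g$;
2. $\operatorname{Ad}\Gamma$ contains $g,h$ with $g^kh^k\ne h^kg^k$.

Necessity follows from Burnside's theorem and Zariski density. Conversely, by (2) the Zariski closure of $\operatorname{Ad}\Gamma$ is infinite. Its Lie algebra is then a nonzero invariant subspace of $\mathfrak g$, and equals $\mathfrak g$ by (1).

At the given $z$, each condition is witnessed by finitely many words in the transfer matrices of potentials in the support of $v_0$. It therefore persists wherever a certain nonzero entire function does not vanish. ∎

We use two more classical facts.

- The Lyapunov vector of a bounded Zariski dense random walk on a real semisimple group lies in the open Weyl chamber ([GM]; [BQ, Ch. 10]). So $\gamma_q(E)>0$ if $\Gamma(E)\subset U(p,q)$ is full in $GL_d(\mathbb C)$. The same holds if $\Gamma(E)$ is, in some basis, a full subgroup of $Sp_{2N}(\mathbb R)$.
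- A fixed energy is a.s. not an eigenvalue, since by ergodicity its multiplicity is a.s. zero or infinite.

Now assume the hypothesis of Theorem 2. By these facts, Lemma 9 and Theorem 1(b), it remains to exclude eigenvalues in a compact interval $I$ on which every $\Gamma(E)$ is full.

Suppose there is an eigenvalue in $I$ with positive probability, hence with probability one by ergodicity. By the measurable selection theorem, choose a measurable eigenpair $(E(\omega),\psi(\omega))\in I\times L^2$ with $\|\psi\|=1$. We will resample the potential far to the right, and show that this forces an impossible relation among independent stable spaces.

**Step 1: places of slow growth.** Let $\gamma=\min_I\gamma_q>0$. Choose $K$ with $\|\Phi(x,y;E)\|\le e^{K|x-y|}$ on $I$. Fix $r\in\mathbb N$ and put
$$\mathcal D_n=\{\omega:|\psi(n+r)|\le e^{\gamma r/2}|\psi(n)|\}.$$
The sequence $\log|\psi(jr)|$ is bounded above. Its increments are always at least $-Kr$, and they exceed $\gamma r/2$ off $\mathcal D_{jr}$. So the indices $j$ with $\omega\in\mathcal D_{jr}$ have lower density at least $\kappa=\gamma/(\gamma+2K)$. By Fatou's lemma, $\limsup_n\mathbb P(\mathcal D_n)\ge\kappa$.

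**Step 2: resampling.** Let $m=d^2$. Take independent half-line samples $\xi^1,\dots,\xi^m$ of the potential, independent of $\omega$. Let $\omega^{j,n}$ agree with $\omega$ to the left of $n$, and with the translate of $\xi^j$ to the right of $n$. Each $\omega^{j,n}$ has the law of $\omega$. Denote its selected eigenpair by $(E_j,\psi_j)$.

Approximating the selection by functions of finitely many cells shows that $(E_j,\psi_j)\to(E,\psi)$ in probability as $n\to\infty$. By conditional independence and Jensen's inequality, all the $\omega^{j,n}$ lie in $\mathcal D_n$ with probability at least $\mathbb P(\mathcal D_n)^m$.

Pass to a subsequence along which $\liminf\mathbb P(\mathcal D_n)\ge\kappa$ and the convergence is almost sure. With probability at least $\kappa^m$, all the $\omega^{j,n}$ lie in $\mathcal D_n$ for infinitely many $n$ in this subsequence. Along those $n$, extract limits $u_j$ of $\psi_j(n)/|\psi_j(n)|$. These are admissible unit vectors with
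$$|\Phi_{\xi^j}(r,0;E)u_j|\le e^{\gamma r/2}\qquad(1\le j\le m).\tag{11}$$

The potentials agree on $(-\infty,n)$, so (5) gives
$$\frac{\psi_j(n)^*\Sigma\psi_k(n)}{|\psi_j(n)||\psi_k(n)|}=\frac{i(E_k-E_j)}{|\psi_j(n)||\psi_k(n)|}\int_{-\infty}^n\psi_j^*\psi_k.$$
The integrals tend to $1$. Thus $(u_j^*\Sigma u_k)_{j,k}$ is a limit of matrices $i(ab^T-ba^T)$ with $a,b\in\mathbb R^m$. Such matrices have at most one positive eigenvalue, and so does their limit. The span of the $u_j$ therefore meets $\mathbb C^p\oplus0$ in dimension at most one. Hence
$$\dim\operatorname{span}(u_1,\dots,u_m)\le q+1.\tag{12}$$

**Step 3: letting $r\to\infty$.** For every $r$, admissible unit vectors satisfying (11) and (12) exist with probability at least $\kappa^m$. So with probability at least $\kappa^m$ they exist for infinitely many $r$. This event depends only on $E(\omega)$ and the $\xi^j$. By Fubini, it has positive probability for some *deterministic* $E\in I$.

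At this energy, Oseledets' theorem shows that $F_-(\Phi_{\xi^j}(r,0;E))$ converges a.s. to the $q$-dimensional stable space $\mathcal S_j$. By (9) and (11), the distance from $u_j$ to $\mathcal S_j$ tends to zero. Thus, with positive probability, $(\mathcal S_1,\dots,\mathcal S_m)$ belongs to
$$\mathcal Z=\{(S_j)\in\operatorname{Gr}(q,d)^m:\text{ some }Y\in\operatorname{Gr}(q+1,d)\text{ meets every }S_j\text{ nontrivially}\}.$$

The set $\mathcal Z$ is algebraic, being the projection of a projective variety. Since $2q+1\le d$, meeting a fixed $Y$ is a proper algebraic condition on $S_j$. So
$$\dim\mathcal Z\le\dim\operatorname{Gr}(q+1,d)+m(\dim\operatorname{Gr}(q,d)-1)<m\dim\operatorname{Gr}(q,d).$$

**Step 4: contradiction.** The $\mathcal S_j$ are independent. Their common law $\eta$ is stationary for the inverse transfer matrices. We recall the standard argument that $\eta$ charges no proper subvariety.

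Take the least dimension of an irreducible subvariety of positive mass. Distinct irreducible subvarieties of that dimension meet in null sets, so the maximal mass among them is attained by finitely many. By stationarity, almost every transfer matrix permutes these. By fullness their union is invariant under $PGL_d(\mathbb C)$, so it is the whole Grassmannian.

By Fubini and induction on $m$, the measure $\eta^{\otimes m}$ also charges no proper subvariety. So $\eta^{\otimes m}(\mathcal Z)=0$, contradicting Step 3. ∎

## 6. Proof of Theorem 3

### 6.1 Normal form

Conjugate by the unitary that permutes $\sigma_1\to\sigma_2\to\sigma_3\to\sigma_1$. Then $J$ becomes $-i\Sigma$. On a cell where $\operatorname{diag}(\omega^{(n)})=P$, the potential becomes
$$W_P=\begin{pmatrix}F&\bar K\\K&F\end{pmatrix},$$
with $F$ real symmetric and $K$ complex symmetric. Conjugation by a diagonal phase multiplies $K$ by any chosen unimodular constant.

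If $K=0$ for all $P$, the unitary gauge transformation $\Phi(x,0;0)$ removes the potential. This proves (a), and also (b) when $q=0$, in which case $N=1$ and $V=0$. Three cases remain, where $|\zeta|=1$:

| Case | Indices | $F$ | $K$ |
|---|---|---|---|
| I | $a,b\ne0$ | $0$ | $\zeta V+\beta P$ |
| II | $a=0\ne b$ | $V$ | $\beta P$ |
| III | $a\ne0=b$ | $\beta P$ | $V$ |

From now on $P$ is diagonal with entries in $\{0,1\}$. Put $t=1/E$ and $Y_P(t)=\Sigma(1-tW_P)$. The group $\Gamma(1/t)$ contains $\exp(i\ell Y_P/t)$, and
$$Y_P\in\mathfrak{sp}_{2N}=\left\{\begin{pmatrix}A&B\\C&-A^T\end{pmatrix}:B=B^T,\ C=C^T\right\}.$$
For small $t$, let $S_P(t)$ be the Riesz projection of $Y_P(t)$ near $1$ minus its Riesz projection near $-1$. It is holomorphic in $t$, and $S_P(0)=\Sigma$. Let $\mathfrak h(t)$ be the Lie algebra of the complex Zariski closure of $\Gamma(1/t)$.

The next lemma replaces the assumption of small $\ell$ in [BZ].

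**Lemma 10.** *For all but countably many small real $t\neq0$, we have $S_P(t)\in\mathfrak h(t)$. In Case I, also $Y_P(t)\in\mathfrak h(t)$.*

*Proof.* The matrix $Y_P$ is similar to the Hermitian matrix $(1-tW_P)^{1/2}\Sigma(1-tW_P)^{1/2}$. It is therefore diagonalizable, with real-analytic eigenvalues $y_j(t)$ satisfying $y_j(0)=\pm1$.

Work in an eigenbasis, and consider the Zariski closure of the group generated by $\exp(i\ell Y_P/t)$. Its Lie algebra consists of the matrices $\operatorname{diag}(x_j)$ such that $\sum m_jx_j=0$ for every integer relation
$$\ell\sum_jm_jy_j(t)=2\pi kt,\qquad m_j,k\in\mathbb Z.$$
For $t$ outside a countable set, each relation that holds at $t$ holds identically. Evaluating at $0$ gives $\sum m_jy_j(0)=0$, so $S_P(t)\in\mathfrak h(t)$.

If $F=0$, first-order perturbation theory gives $y_j'(0)=0$. Then $k=0$ in each relation, so $Y_P(t)\in\mathfrak h(t)$. ∎

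Let $\mathfrak k$ be the Lie algebra generated by the $S_P$, and in Case I also by the $Y_P$, over the field of meromorphic germs at $t=0$. Let $\mathfrak k_0$ be the set of values at $0$ of its holomorphic elements. This is a complex Lie subalgebra of $\mathfrak{sp}_{2N}$, and it contains the leading Laurent coefficient of every element of $\mathfrak k$.

### 6.2 Computation of $\mathfrak k_0$

Let $e_{jk}$ be the matrix units and $m_{jk}=e_{jk}+e_{kj}$. Write $\{\cdot,\cdot\}$ for the anticommutator, and
$$M^+=\begin{pmatrix}0&M\\0&0\end{pmatrix},\qquad M^-=\begin{pmatrix}0&0\\M&0\end{pmatrix}.$$
The root vectors of $\mathfrak{sp}_{2N}$ are $m_{jk}^\pm$, for the roots $\pm(\epsilon_j+\epsilon_k)$, and $\operatorname{diag}(e_{jk},-e_{kj})$, for $\epsilon_j-\epsilon_k$.

Call a root *present* if its root vector lies in $\mathfrak k_0$. A root that is a sum of two present roots is present. Since $\Sigma\in\mathfrak k_0$, the two off-diagonal blocks of any element of $\mathfrak k_0$ belong to $\mathfrak k_0$ separately.

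In Cases II and III, $K$ is real. The two spectral subspaces of $Y_P$ are then the graphs $\{(u,Zu)\}$ and $\{(Zu,u)\}$, where
$$2Z=t(K+LZ+ZKZ),\qquad L=\{F,\cdot\}.$$
Solving this equation gives
$$Z=\tfrac t2K+\tfrac{t^2}4LK+\tfrac{t^3}8(L^2K+K^3)+O(t^4),$$
$$S_P=\begin{pmatrix}1+2Z^2&-2Z-2Z^3\\2Z+2Z^3&-1-2Z^2\end{pmatrix}+O(t^4).\tag{13}$$

**Case I.** The algebra $\mathfrak k$ contains $R_j=(Y_{e_{jj}}-Y_0)/(\beta t)=e_{jj}^--e_{jj}^+$. For $j\ne k$,
$$[R_j,[R_k,Y_0]]=tV_{jk}(\bar\zeta\,m_{jk}^--\zeta\,m_{jk}^+).$$
So all $\pm2\epsilon_j$ are present, and $\pm(\epsilon_j+\epsilon_k)$ is present for every edge. By connectedness, $\mathfrak k_0=\mathfrak{sp}_{2N}$.

**Case II.** Here $S_0=\Sigma$ identically. So the off-diagonal blocks of $S_{e_{jj}}$ belong separately to $\mathfrak k$. By (13), $\mathfrak k$ contains $N_j^\pm$, where
$$N_j=e_{jj}+\tfrac t2\{V,e_{jj}\}+O(t^2).$$
For $j\ne k$,
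$$[N_j^+,N_k^-]=tV_{jk}\operatorname{diag}(e_{jk},-e_{kj})+O(t^2).$$
So all $\pm2\epsilon_j$ are present, and $\pm(\epsilon_j-\epsilon_k)$ is present for every edge with $j\neq k$. Again $\mathfrak k_0=\mathfrak{sp}_{2N}$.

**Case III.** By (13), for $j\ne k$,
$$S_{e_{jj}+e_{kk}}-S_{e_{jj}}-S_{e_{kk}}+S_0=\tfrac12\beta^2t^3V_{jk}(m_{jk}^--m_{jk}^+)+O(t^4).$$
Also
$$S_{e_{jj}}-S_0=\tfrac12\beta t^2\sum_kV_{jk}(m_{jk}^--m_{jk}^+)+O(t^3).$$
Together these show that $\pm(\epsilon_j+\epsilon_k)$ is present for every edge, loops included.

Properly colour a spanning tree by signs $s_j=\pm1$, and put $f_j=s_j\epsilon_j$. The tree edges generate all the roots $f_j-f_k$, and hence a copy of $\mathfrak{sl}_N$ in $\mathfrak k_0$.

If the graph is not bipartite, some pair $\pm(f_j+f_k)$ is also present. The root vectors of the $f_j+f_k$ span the irreducible $\mathfrak{sl}_N$-module $\operatorname{Sym}^2\mathbb C^N$, and those of their negatives span its dual. So $\mathfrak k_0=\mathfrak{sp}_{2N}$.

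### 6.3 Conclusion

Suppose $\mathfrak k_0=\mathfrak{sp}_{2N}$. Choose elements of $\mathfrak k$ whose values at $0$ form a basis. They remain a basis for small $t$, so Lemma 10 gives $\mathfrak h(t)=\mathfrak{sp}_{2N}$ for some $t$.

By Lemma 9, $\Gamma(E)$ is full outside a discrete set. In the original basis it lies in $Sp_{2N}(\mathbb R)$, so $\gamma_N(E)>0$ outside that set. The discrete set a.s. contains no eigenvalue, and Theorem 1 gives (c).

It remains to treat Case III with a bipartite graph and $N\ge2$. Let $s=\operatorname{diag}(s_j)$, with $p$ positive and $q\le p$ negative entries. Since $sV=-Vs$, the matrix $\operatorname{diag}(s,-s)$ commutes with the operator. Its eigenspaces give
$$D_\omega\cong H_+\oplus H_-,\qquad H_\pm=\mp is\frac d{dx}+V+\beta\sum_n1_{[n\ell,(n+1)\ell)}\operatorname{diag}(\omega^{(n)}).$$
The operator $H_+$ has the form (1), and $H_-$ is its complex conjugate.

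All elements of $\mathfrak k$ preserve the $+1$ eigenspace. On it, the copy of $\mathfrak{sl}_N$ in $\mathfrak k_0$ acts by the standard representation. The same basis argument shows that $\mathfrak h(t)$ maps onto $\mathfrak{gl}_N/\mathbb C$ for some $t$. So the Furstenberg group of $H_+$ is full at one energy.

If $p=q$, Lemma 9 and Theorem 1 give (c) as before. If $p>q$, Theorem 2 gives (b). ∎
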